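# Sparsified nested dissection without rank assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank-structured direct solvers for elliptic problems are believed to have linear complexity. The existing theory shows that exact inverses have low-rank blocks, but it does not control the inexact matrices that a solver computes. We give a complete analysis of such a solver for symmetric problems with bounded measurable coefficients on arbitrary shape-regular meshes.

Let $N$ be the number of elements, $\varepsilon$ the relative error in the energy norm, and $\ell\simeq\log(1/\varepsilon)+\log\log(4h_{\max}/h_{\min})$. In two dimensions the factorization costs $O(N\ell)$, while storage and each solve cost $O(N\log\ell)$. In three dimensions storage and each solve cost $O(N\ell)$. With Strassen multiplication the factorization costs $O(N\ell^{0.81})$ in two dimensions and $O(N\ell^{2.62})$ in three. We also show that inverse finite element matrices on all shape-regular meshes have $\mathcal H$-matrix approximations converging like $\exp(-cr^{1/(d-1)})$ in the block rank $r$.

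## 1. Introduction

### 1.1 Previous results

Angleitner, Faustmann and Melenk [AFM21] proved that inverse stiffness matrices on graded meshes can be approximated by hierarchical matrices. Their motivation is a fast direct solver, and they point out that the accuracy of the *computed* approximations, in terms of the rank, is not understood. The known results fall into three groups.

**Existence of low-rank approximations.** Bebendorf and Hackbusch [BH] obtained the rate $\exp(-cr^{1/(d+1)})$ for Green's functions. For finite element matrices the same rate was proved on quasi-uniform meshes in [FMP] and on all shape-regular meshes in [AFM22]. Ma [Ma] improved the exponent to $1/d$. For the continuous symmetric problem, the sharp exponent $1/(d-1)$ was obtained in 2026; see Hauck, Ma and Peterseim [HMP] and the earlier proof cited there. These results do not bound the cost of a factorization.

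**Solvers with conditional bounds.** Structured multifrontal methods [XCGL], the hierarchical interpolative factorization [HY] and sparsified nested dissection [CCB+] have linear or quasilinear cost *if* the ranks they encounter stay small. Ho and Ying [HY] conjecture that compressing the separators of nested dissection "yields linear complexity in 2D and quasilinear complexity in 3D".

**Solvers with unconditional bounds.** Exact nested dissection [Ge] needs $O(N^{3/2})$ operations and $O(N\log N)$ storage for $d=2$, and $O(N^2)$ and $O(N^{4/3})$ for $d=3$. To my knowledge, the best proved bounds for an $\varepsilon$-accurate factorization with rough coefficients are those of Schäfer, Sullivan and Owhadi [SSO]. For quasi-uniform discretizations they obtain
$$O(N\log^{2d}(N/\varepsilon))\ \text{operations},\qquad O(N\log^{d}(N/\varepsilon))\ \text{storage and solve cost}.$$
Among iterative methods, multigrid on a suitable mesh hierarchy costs $O(N\log(1/\varepsilon))$ per right-hand side. Without a hierarchy, graph Laplacian solvers cost $N(\log\log N)^{O(1)}\log(1/\varepsilon)$ [BHV, JS].

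### 1.2 Setting and new results

Let $\Omega\subset\mathbb R^d$ be a polyhedral Lipschitz domain of diameter 1. Let $\mathcal T$ be a conforming mesh of $N$ closed simplices $T$, with diameters $h_T$ and incenters $x_T$. We assume only shape regularity, as in [AFM21]: $B(x_T,h_T/\sigma)\subset T$, and every element touching $T$ lies in $B(x_T,\sigma h_T)$.

Let $V\subset H^1_0(\Omega)$ be the Lagrange space of fixed degree $p$. Let
$$a(u,v)=\int_\Omega a_1\nabla u\cdot\nabla v+a_3uv,\qquad \Lambda^{-1}I\preceq a_1=a_1^T\preceq\Lambda I,\quad 0\le a_3\le\Lambda,$$
with measurable coefficients, and let $A$ be the stiffness matrix in the nodal basis. The input consists of the mesh and the element matrices.

We count operations in exact real arithmetic. Rounding to an integer, a logarithm and a dictionary lookup each count as one operation. Dense linear algebra of order $n$ costs $O(n^\omega)$, where either

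- $\omega=3$, for classical algorithms, with the customary $O(n^3)$ count for a symmetric eigenproblem; or
- $\omega<3$ exceeds the exponent of a fast multiplication algorithm, for example $\omega=2.81$ for Strassen's.

Constants in $O$, $\lesssim$ and $\simeq$ depend only on $\Omega,\sigma,p,\Lambda,\omega$.

**Theorem 1.** *Let $d\in\{2,3\}$, $0<\varepsilon\le\frac12$, $G\ge 2+\log_2(h_{\max}/h_{\min})$ and $\ell=\log_2(G/\varepsilon)$. The algorithm of Section 2 computes a square matrix $Z$, stored as a product of block-sparse factors, such that*
$$(1-\varepsilon)I\preceq Z^TAZ\preceq(1+\varepsilon)I. \tag{1}$$
*In particular, $\|A^{-1}f-ZZ^Tf\|_A\le\varepsilon\|A^{-1}f\|_A$ for every $f$. With $J\simeq1+\log(1/h_{\min})$ the number of levels, the costs are as follows.*

| Case | Computing $Z$ | Storing $Z$; applying $Z^{\pm1}$ or $Z^{\pm T}$ |
|---|---|---|
| $d=2$, $\omega\le3$ | $O(N\ell^{\omega-2})$ | $O(N\log\ell)$ |
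| $d=3$, $\omega<3$ | $O(N\ell^{2\omega-3})$ | $O(N\ell)$ |
| $d=3$, $\omega=3$, $G=J$ | $O(NJ\ell^{3})$ | $O(N\ell)$ |

*The algorithm uses one random translation of a grid. Estimate (1) holds for every translation. The cost bounds hold in expectation. On quasi-uniform meshes they hold for every translation.*

Some consequences:

- With the smallest allowed $G$, we have $\ell\simeq\log(1/\varepsilon)$ on quasi-uniform meshes, and on every mesh once $\varepsilon\le1/G$. On every mesh, $\ell\lesssim\log(N/\varepsilon)$.
- On quasi-uniform meshes at fixed accuracy, classical arithmetic gives $O(N)$ in 2D and quasilinear cost in 3D. This is the behaviour conjectured in [HY]. Strassen multiplication gives $O(N)$ in 3D too.
- In 2D the solve cost on quasi-uniform meshes drops from $N\log^2(N/\varepsilon)$ in [SSO] to $N\log\log(1/\varepsilon)$. For $\omega<3$, factorization and solve together cost $o(N\log(1/\varepsilon))$ as $\varepsilon\to0$, which is below the multigrid bound.

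The second result allows the nonsymmetric operators of [AFM21].

**Theorem 2.** *Let $d\ge2$. Let $a(u,v)=\int a_1\nabla u\cdot\nabla v+(a_2\cdot\nabla u)v+a_3uv$ have bounded coefficients and be coercive on $H^1_0(\Omega)$. Let $S:L^2(\Omega)\to V$ be the Galerkin solution operator. Suppose that the measurable sets $\Omega_1,\Omega_2\subset\Omega$ satisfy $0<\operatorname{diam}\Omega_1\le C_{\rm adm}\operatorname{dist}(\Omega_1,\Omega_2)$.*

*Then $f\mapsto (Sf)|_{\Omega_1}$, as a map $L^2(\Omega_2)\to L^2(\Omega_1)$, has a rank-$r$ approximation with error at most $C\exp(-cr^{1/(d-1)})$. The constants depend only on $\Omega,\sigma,p,C_{\rm adm}$ and the bounds for $a$.*

By [AFM21, Lemma 3.13], the corresponding block of $A^{-1}$ then has a rank-$r$ approximation with error $\lesssim h_{\min}^{-d}\exp(-cr^{1/(d-1)})$. For fixed $p$ this replaces $1/(d+1)$ by $1/(d-1)$ in the main theorem of [AFM22]. For $d=2$ it is the rate $e^{-cr}$ observed numerically in [AFM21].

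**Scope.** Theorem 1 concerns a spectral compression rule, not the exact rules implemented in [HY] or [CCB+]. Rounding errors are not analysed. The cost constants depend on the contrast $\Lambda$, although (1) does not.

### 1.3 Ideas of the proof

Each compression perturbs the matrices compressed later. If this perturbation exceeds the tolerance, rank bounds for the exact problem say nothing. We overcome this in three steps.

1. With tolerance $\tau$, our rule changes all later local Schur complements by a relative amount $O(\tau^2)$. Recent compressions therefore stay below the current tolerance.
2. Old compressions may exceed the current tolerance. However, they act on much smaller scales, and on large scales they only turn energy minimizers into quasi-minimizers. We prove the sharp approximation rate for linear spaces of quasi-minimizers.
3. The resulting rank bound is an integral of the local mesh size. Averaging it over translations of the grid handles arbitrary grading.

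Several ingredients come from earlier work. The alternation of elimination and compression is from [HY, CCB+]. Our eigenproblem is of the type used in adaptive domain decomposition [HKKR]. Second-order effects of scaled compression appear in [XX, KCH+]. Section 4 combines hole filling for quasi-minima [GG] with the determinant argument of Li and Wang [LW], which is also used in [HMP]. Randomly shifted dissections go back at least to Arora [Ar].

## 2. The algorithm

We identify a set of elements with its union and extend functions by zero outside $\Omega$. We write $a_U$ for the form integrated over $U$, and put $\|u\|_U^2=a_U(u,u)$ and $\|u\|=\|u\|_\Omega$.

### 2.1 Mesh geometry

Touching elements have comparable diameters, and each element touches $O(1)$ others. The function
$$h(x)=\min_{T}\bigl(h_T+\operatorname{dist}(x,T)\bigr)$$
is 1-Lipschitz and satisfies $h_T\lesssim h\le h_T$ on $T$.

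To see the lower bound, assign to each vertex the smallest adjacent diameter and interpolate linearly. The result is comparable to $h_T$ on $T$ and has bounded gradient, so it is Lipschitz on the Lipschitz domain $\Omega$. Hence $h_T\lesssim h_{T'}+\operatorname{dist}(T,T')$ for all $T,T'$.

We also use
$$\int_\Omega h^{-d}\simeq N,\qquad |\Omega\cap B(x,r)|\gtrsim r^d\quad(x\in\overline\Omega,\ r\lesssim1). \tag{2}$$

Put $H_k=2^kh_{\min}/(2\sigma\sqrt d)$, and let $J$ be the least integer with $H_J\ge1$. Choose $\xi$ uniformly in $[0,H_J)^d$. For $0\le k\le J$, the level-$k$ grid consists of the cubes $\xi+H_k(n+[0,1)^d)$, $n\in\mathbb Z^d$.

A level-$k$ *cell* is a nonempty set $D=\{T:x_T\in Q\}$, where $Q$ is a level-$k$ cube. Level $J+1$ has the single cell $\mathcal T$. The cells are nested, and each has at most $2^d$ children.

A level-$k$ cell is *active* if all its elements satisfy $h_T\le\sigma\sqrt d\,H_k$. Distinct elements satisfy $|x_T-x_{T'}|\ge(h_T+h_{T'})/\sigma$, so **an inactive cell is a single element**. All level-0 cells are inactive. An active cell has diameter $O(H_k)$, and so does every element touching it. Consequently every cell touches at most $\Delta$ cells of its level, for a constant $\Delta=\Delta(d,\sigma)\ge1$.

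An active cell lies next to a part of $\Omega$ of volume $\gtrsim H_k^d$ on which $h\lesssim H_k$. At each level these parts have bounded overlap. So the number of active cells on all levels together is
$$\lesssim\int_\Omega\ \sum_{k:\,H_k\gtrsim h(x)}H_k^{-d}\,dx\lesssim N. \tag{3}$$

### 2.2 Tolerances and the splitting rule

Put $\gamma=(3-\omega)/13$ if $d=3$ and $\omega<3$, and $\gamma=1/13$ otherwise. The tolerance at level $k$ is
$$\tau_k=\frac{\gamma^2\varepsilon}{8\Delta\,(G+k)^2},\qquad\text{so that}\qquad\sum_{k\ge0}\tau_k\le\frac{\gamma^2\varepsilon}{8\Delta}. \tag{4}$$

**Lemma 3.** *Let $0\preceq\Theta\preceq I$ be a symmetric matrix of order $n$, and let $0<\tau<1$. In $O(n^\omega)$ operations one can compute a subspace $W$, with orthogonal projection $P_W$, such that*

(i) *$x^T\Theta x\ge(1-\tau^2)|P_Wx|^2$ for all $x$;*

(ii) *$\operatorname{codim}W$ is at most the number of eigenvalues of $\Theta$ below $1-\tau^2/4$.*

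*Proof.* Given an exact eigendecomposition, take the span of the eigenvectors with eigenvalue at least $1-\tau^2$. We now show that a diagonalization of constant accuracy suffices.

Form $\Phi=\phi(\Theta)$, where $\phi(\lambda)=\tau^2\lambda/(\tau^2\lambda+1-\lambda)\in[0,1]$. By [So], in $O(n^\omega)$ operations one can deterministically compute a matrix $\tilde U$ and a diagonal matrix $\Gamma$ such that
$$\|\tilde U-U\|_2\le\tfrac1{100},\qquad\|\Phi-U\Gamma U^T\|_2\le\tfrac1{100}$$
for some orthogonal $U$. Let $W_0$ be spanned by the columns of $\tilde U$ with $\Gamma_{jj}\ge5/8$. Then $|\Phi w_0|\ge|w_0|/2$ on $W_0$. Set $W=\Phi W_0$.

The codimension of $W$ is at most the number of eigenvalues with $\phi(\lambda)<3/4$. These satisfy $\lambda<1-\tau^2/4$, which proves (ii).

For $\lambda>0$ we have $(\lambda^{-1}-1)\phi^2=\tau^2\phi(1-\phi)\le\tau^2/4$. So every $w\in W\subset\operatorname{ran}\Theta$ satisfies $w^T\Theta^+w\le(1+\tau^2)|w|^2$. For $w=P_Wx$, Cauchy–Schwarz gives
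$$|w|^4=(x^Tw)^2\le(x^T\Theta x)(1+\tau^2)|w|^2,$$
which implies (i). ∎

The other dense operations we need are products, inverses, and Cholesky and QR factorizations. They cost $O(n^\omega)$ by block recursion [DDH]. The same recursion gives Schur complements of semidefinite matrices if zero scalar pivots are skipped.

### 2.3 One level

The level-$k$ *label* of a Lagrange node in $\Omega$ is the set of level-$k$ cells containing it. At the start of level $k$ we have a subspace $V_k=\bigoplus_\kappa X^k_\kappa$ of $V$, indexed by labels, with the following invariant.

**(I)** Functions in $X^k_\kappa$ vanish at every node whose label is neither $\kappa$ nor a singleton $\{D\}$ with $D\in\kappa$. Moreover, $\dim X^k_\kappa$ is at most the number of nodes with label $\kappa$.

In particular, functions in $X_\kappa^k$ vanish outside the cells of $\kappa$. For each cell $D$ we store the matrix $A_D$ of $a_D$ on $\bigoplus_{\kappa\ni D}X^k_\kappa$.

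Initially $V_0=V$, the space $X^0_\kappa$ is spanned by the nodal basis functions with label $\kappa$, and the $A_D$ are the element matrices. For $k=0,\dots,J$ we perform three steps.

**Step 1: eliminate.** Put $I_D=X^k_{\{D\}}$, and let $P$ be the $a$-orthogonal projection onto $\bigoplus_DI_D$. For $|\kappa|\ge2$ put $\hat X_\kappa=(1-P)X^k_\kappa$, and let $\hat V_k=\bigoplus_{|\kappa|\ge2}\hat X_\kappa$. This replaces each $A_D$ by its Schur complement.

**Step 2: compress.** A *face* is a label $F=\{D,D'\}$ consisting of two active cells. Write $\|\cdot\|_F=\|\cdot\|_{D\cup D'}$ and $Y_F=\bigoplus_{\kappa\ne F}\hat X_\kappa$. Let $\Theta_F$ be the matrix, in an $a$-orthonormal basis of $\hat X_F$, of the quadratic form
$$x\mapsto\min_{y\in Y_F}\|x+y\|_F^2 .$$
It is a Schur complement of $A_D+A_{D'}$, and $0\preceq\Theta_F\preceq I$.

Lemma 3 with $\tau=\tau_k$ gives an $a$-orthogonal splitting $\hat X_F=W_F\oplus X'_F$. All splittings are computed from the matrices produced by Step 1. Afterwards, the rows and columns belonging to the $W_F$ are deleted. For all other labels with $|\kappa|\ge2$, put $X'_\kappa=\hat X_\kappa$.

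**Step 3: merge.** Let $X^{k+1}_{\kappa'}$ be the sum of those $X'_\kappa$ for which $\kappa'$ is the set of parents of the cells in $\kappa$. Assemble the matrix of each parent from those of its children.

At level $J+1$ only Step 1 is performed, with $I_{\mathcal T}=V_{J+1}$.

All steps preserve (I). For Step 1, this is because $Px\in\bigoplus_{D\in\kappa}I_D$ when $x\in X^k_\kappa$. Step 2 passes to subspaces, and Step 3 merges spaces exactly as node labels merge.

Thus $V$ is the direct sum of the spaces $I_D$ and $W_F$ of all levels. Choose an $a$-orthonormal basis in each. **The columns of $Z$ are the nodal vectors of these basis functions.** We store $Z$ as the product of the basis changes of Steps 1 and 2. These are block triangular and block diagonal respectively, and we store their inverses too.

After level 0, an inactive cell has $I_D=0$ and its matrix does not change, so it need not be visited. We bucket the elements by the level at which they become active. The bookkeeping then costs $O(N)$ plus a constant per row of each matrix visited.

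## 3. Accuracy and the second-order estimate

Fix a level $k$. Let $w\in W_F$ and $v\in X'_F\oplus Y_F$. Lemma 3(i) gives $\|w+tv\|_F^2\ge(1-\tau_k^2)\|w\|^2$ for all real $t$. Hence
$$|a(w,v)|\le\tau_k\|w\|\,\|v\|_F. \tag{5}$$

Let $U$ be a union of level-$k$ cells. We write $\kappa\subset U$ if all cells of $\kappa$ lie in $U$. For $w=\sum_{F\subset U}w_F$ with $w_F\in W_F$, put $[w]^2=\sum\|w_F\|^2$.

Each cell belongs to at most $\Delta$ faces, and $a(w_F,w_{F'})=0$ unless $F$ and $F'$ share a cell. Therefore (5) gives, for every $v\in V_{k+1}$,
$$\bigl|\|w\|^2-[w]^2\bigr|\le2\Delta\tau_k[w]^2,\qquad|a(w,v)|\le\sqrt\Delta\,\tau_k[w]\,\|v\|_U. \tag{6}$$

**Proof of (1).** Write $u\in V_k$ as $u_I+w+v$, with $u_I\in\bigoplus I_D$, $w\in\bigoplus W_F$ and $v\in V_{k+1}$. Then $\|u\|^2=\|u_I\|^2+\|w+v\|^2$. By (6), the last term lies between $(1\pm3\Delta\tau_k)([w]^2+\|v\|^2)$.

By induction, the spectrum of $Z^TAZ$ lies between $\prod_k(1-3\Delta\tau_k)$ and $\prod_k(1+3\Delta\tau_k)$. Since $\sum3\Delta\tau_k\le\varepsilon/2$, this proves (1). ∎

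For a union $U$ of level-$k$ cells, define
$$V_k(U)=\bigoplus_{\kappa\subset U}X^k_\kappa,\qquad\mathcal E_k^U(u)=\min_{v\in V_k(U)}\|u+v\|_U^2.$$
The space $V_0(U)$ consists of all functions in $V$ that vanish outside $U$. So $\mathcal E_0^U$ is the exact local Schur complement, and $\mathcal E_k^U$ is its counterpart after $k$ levels of compression. Put
$$\eta_i=2\Delta\sum_{j\ge i}\tau_j^2\le\tfrac14\gamma^2\varepsilon\,\tau_i. \tag{7}$$

**Lemma 4.** *Let $i\le k$, let $U$ be a union of level-$k$ cells, and let $u\in V_k$. Then $\mathcal E_i^U(u)\ge(1-\eta_i)\,\mathcal E_k^U(u)$.*

*Proof.* For $i\le j<k$, the spaces constructed at level $j$ satisfy
$$V_j(U)=\bigoplus_{D\subset U}I_D\oplus\bigoplus_{F\subset U}W_F\oplus V_{j+1}(U).$$
So every element of $u+V_j(U)$ has the form $u_I+w+v$ with $v\in u+V_{j+1}(U)\subset V_{j+1}$. The function $u_I$ is supported in $U$ and is $a$-orthogonal to $w+v$. By (6),
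$$\|u_I+w+v\|_U^2\ge\|v\|_U^2-2\sqrt\Delta\,\tau_j[w]\,\|v\|_U+\tfrac12[w]^2\ge(1-2\Delta\tau_j^2)\|v\|_U^2.$$
Thus $\mathcal E_j^U(u)\ge(1-2\Delta\tau_j^2)\,\mathcal E_{j+1}^U(u)$. Multiply these inequalities. ∎

## 4. Linear spaces of quasi-minimizers

In this section $d\ge2$ is arbitrary. Fix a point $b$, a radius $0<R\le2$ and an integer $L\ge1$. Put $\delta=R/L$, and let $B_r$ be the open ball of radius $r$ about $b$.

**Lemma 5.** *Let $D\subset\mathcal T$ be partitioned into groups, each of which is a single element or has diameter at most $\delta/10$. Let $\mathcal H\subset V$ be a subspace such that every $u\in\mathcal H$ satisfies:*

(a) *$u$ vanishes at every node that belongs both to an element of $D$ meeting $B_{2R}$ and to an element outside $D$;*

(b) *$\|u\|_U\le K\|u-v\|_U$ whenever $U$ is a union of groups and $v\in V$ vanishes outside $U\cap B_{2R}$.*

*Then $\mathcal H$ has a subspace of codimension*
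$$\lesssim1+\frac1R\int_{\Omega\cap B_{3R}}(h+\delta)^{1-d}\,dx \tag{8}$$
*on which $\|u\|_{D\cap B_R}\le e^{-cL}\|u\|_{D\cap B_{2R}}$. The constant $c>0$ also depends on $K$.*

*Proof.* Let $\tilde u\in V$ agree with $u$ at the nodes that lie in no element outside $D$, and vanish at all other nodes. By (a), $\tilde u=1_Du$ on $B_{2R}$.

Call an element of $D$ *big* if $h_T>\delta/10$, and *small* otherwise. A big element is its own group, and every other group has diameter at most $\delta/10$. Fix an auxiliary grid of cubes of diameter $\delta/10$. Put
$$e_j(u)=\|u\|^2_{D\cap B_{R+j\delta}},\qquad 0\le j\le L.$$

*One shell.* Let $1\le j\le L$, $r=R+(j-1)\delta$ and $S_j=B_{r+\delta}\setminus B_r$. Impose the following linear conditions on $u$, and let $m_j$ be their number:

- $u=0$ on every big element meeting $S_j$;
- $\tilde u$ has mean zero on every auxiliary cube that lies in $S_j$ and meets a small element.

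Take a cutoff $0\le\chi\le1$ with $\chi=1$ on $B_{r+0.4\delta}$, $\chi=0$ outside $B_{r+0.6\delta}$ and $|\nabla\chi|\le5/\delta$. Let $v\in V$ be the nodal interpolant of $\chi\tilde u$. Let $U$ be the union of the groups meeting $B_{r+0.6\delta}$.

A big element of $U$ either lies in $B_r$, where $v=u$, or meets $S_j$, in which case $v=u=0$ on it. The small elements of $U$ lie in $B_{r+0.7\delta}$. Hence $v$ is admissible in (b). Moreover, within $U$ the function $u-v$ is nonzero only on small elements contained in
$$\{r+0.3\delta\le|x-b|\le r+0.7\delta\}.$$

On such an element, $u-v$ is the interpolant of $(1-\chi)u$. Writing $\chi=\chi(x_T)+O(h_T/\delta)$ and scaling to the reference element gives
$$\|u-v\|_{H^1(T)}\lesssim\|\nabla u\|_{L^2(T)}+\delta^{-1}\|u\|_{L^2(T)}.$$
These elements are covered by auxiliary cubes inside $S_j$ on which $\tilde u$ has mean zero. By (b) and the Poincaré inequality on those cubes,
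$$e_{j-1}(u)\le\|u\|_U^2\le K^2\|u-v\|_U^2\le C\bigl(e_j(u)-e_{j-1}(u)\bigr).$$
So $e_{j-1}\le\theta e_j$ on a subspace of codimension at most $m_j$, where $\theta=C/(1+C)<1$.

*Counting conditions.* Only $O(1)$ elements with $h_T>R$ meet $B_{2R}$, since each occupies a volume $\gtrsim R^d$ of $B_{3R}$. They contribute $O(L)$ to $\sum_j m_j$.

Any other big element meeting $B_{2R}$ lies in $B_{3R}$. The number of shells it meets is
$$\lesssim h_T/\delta\simeq\delta^{-1}\int_T(h+\delta)^{1-d}.$$

Each auxiliary cube that we used contains a point $x$ of a small element. We have $h\le2\delta$ on $B(x,\delta)$, so (2) gives
$$1\lesssim\delta^{-1}\int_{\Omega\cap B(x,\delta)}(h+\delta)^{1-d}.$$
These balls lie in $B_{3R}$ and have bounded overlap. Altogether, the average $\bar m=L^{-1}\sum_jm_j$ satisfies the bound (8).

*Determinants.* Let $n=\lfloor2\bar m\rfloor+1$. Suppose that $e_0-\theta^{L/2}e_L$ is positive definite on some $n$-dimensional subspace of $\mathcal H$. All $e_j$ are then positive definite on this subspace. There, the eigenvalues of $e_{j-1}$ relative to $e_j$ are at most 1, and at least $n-m_j$ of them are at most $\theta$. Hence
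$$\theta^{nL/2}<\frac{\det e_0}{\det e_L}=\prod_{j=1}^L\frac{\det e_{j-1}}{\det e_j}\le\theta^{L(n-\bar m)}\le\theta^{nL/2},$$
a contradiction. Therefore $e_0\le\theta^{L/2}e_L$ on a subspace of codimension less than $n$. ∎

**Proof of Theorem 2.** Cover $\Omega_1$ by $O(1)$ balls with centres in $\Omega_1$ and radius $R=\frac12\operatorname{dist}(\Omega_1,\Omega_2)$. On each ball apply Lemma 5 with the $H^1$ norm as $\|\cdot\|$, with $D=\mathcal T$, with single elements as groups, and with $\mathcal H=S(L^2(\Omega_2))$.

Condition (a) is empty. For $v$ as in (b) we have $a(u,v)=0$, so
$$\|v\|^2\lesssim a(v,v)=a(v-u,v)\lesssim\|u-v\|_U\|v\|.$$
The triangle inequality now gives (b).

The bound (8) is $O(L^{d-1})$. Thus
$$\|Sf\|_{L^2(\Omega_1)}\lesssim e^{-cL}\|Sf\|_{H^1(\Omega)}\lesssim e^{-cL}\|f\|_{L^2}$$
on a closed subspace of $L^2(\Omega_2)$ of codimension $O(L^{d-1})$. The min-max principle for singular values proves the theorem. ∎

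## 5. The ranks met by the algorithm

Call a level $k\le J$ *early* if $\gamma\sqrt\varepsilon\,(G+k)\le G$, and *late* otherwise. Its *reference level* is $i=0$ if $k$ is early, and $i=\lfloor\gamma k\rfloor$ if $k$ is late. In both cases $\gamma\sqrt\varepsilon\,(G+k)\le G+i$. So (4) and (7) give
$$\eta_i\le\tau_k/4. \tag{9}$$

Let $L=L_k=\lceil C_1\log(1/\tau_k)\rceil$, with a constant $C_1$ chosen below. Put $\zeta=0$ on early levels and $\zeta=LH_i$ on late levels.

Let $\rho(x)$ be the distance from $x$ to the vertices of the level-$k$ grid if $d=2$, and to its edges if $d=3$. Then $\rho\le H_k$.

For an active cell $D$ with cube $Q$, let $Q^*$ be the concentric closed cube of side $C_0H_k$. Here $C_0$ is a fixed odd integer such that $Q^*$ contains the $3H_k$-neighbourhood of $D$. Define
$$m(D)=\int_{\Omega\cap Q^*}\frac{dx}{\rho\,(h+\rho/L)^{d-1}},\qquad\mu(D)=m(D)+\frac{\zeta^2H_k^{d-2}}{h_{\min}^d}.$$

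**Proposition 6.** *Every face $F=\{D,D'\}$ satisfies $\dim X'_F\lesssim\mu(D)+\mu(D')$. Every active cell $D$ contains $O(\mu(D))$ nodes whose labels have three or more cells.*

*Proof.* **1. Geometry.** Let $D$ be active, and let $M$ be a large constant independent of $C_1$. Call $b\in D$ *near* if $\rho(b)\le M(h(b)+\zeta)$, and *far* otherwise. Call an element of $D$ near if it contains a near point.

On a near element, $\rho\lesssim h_T+\zeta$. If $h_T\ge\zeta$, the element contributes $\gtrsim1$ to $m(D)$. The other near elements lie in $Q^*\cap\{\rho\lesssim\zeta\}$, which has volume $O(\zeta^2H_k^{d-2})$. So there are $O(\mu(D))$ near elements.

For a far point $b$, put $R_b=\rho(b)/\sqrt M$. Then $h(b)+\zeta<R_b/\sqrt M$. The elements meeting $B(b,2R_b)$, and those touching them, have diameter $O(R_b)$ uniformly in $M$. For large $M$ they therefore lie in $B(b,\rho(b)/2)$.

This last ball meets at most two grid cubes. Indeed, let $d_1\le d_2\le\cdots$ be the distances from $b$ to the nearest grid hyperplane in each coordinate direction. Then $\rho(b)^2=d_1^2+d_2^2$, so $\rho(b)/2<d_2\le H_k/2$. The ball thus meets at most one grid hyperplane.

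There are two consequences. First, a node of $D$ lying in three or more cells is near, which proves the second assertion. Second,

**(∗)** all nodes described in Lemma 5(a), for the ball $B(b,2R_b)$, have one and the same label $\{D,D''\}$.

Choose a maximal family of far points $b$ for which the balls $B(b,R_b/3)$ are disjoint. The function $b\mapsto R_b$ has the small Lipschitz constant $M^{-1/2}$. Hence the balls $B(b,R_b)$ cover all far points, the balls $B(b,3R_b)$ have bounded overlap, and $\rho\simeq R_b$ on $B(b,3R_b)$.

**2. Undoing the recent compressions.** Let $\Pi$ be the $a$-orthogonal projection onto $V_i(D)$. For $u\in\hat V_k$ put $u^\circ=u-\Pi u\in V_i$.

Since $u$ is $a$-orthogonal to $V_k(D)=I_D$, Lemma 4 gives
$$\|u^\circ\|_D^2=\mathcal E_i^D(u)\ge(1-\eta_i)\|u\|_D^2.$$
So $\|\Pi u\|^2\le\eta_i\|u\|_D^2$. By (9), for $x,y\in\hat V_k$,
$$|a_D(x,y)-a_D(x^\circ,y^\circ)|=|a(\Pi x,\Pi y)|\le\tfrac14\tau_k\|x\|_D\|y\|_D. \tag{10}$$

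**3. Absorbing the old compressions.** Let $U\subset D$ be a union of level-$i$ cells, and let $v\in V_0(U)$. The function $u^\circ$ is $a$-orthogonal to $V_i(U)$. Lemma 4, applied between levels $0$ and $i$, gives
$$\|u^\circ\|_U^2=\mathcal E_i^U(u^\circ)\le2\,\mathcal E_0^U(u^\circ)\le2\|u^\circ-v\|_U^2.$$
So the functions $u^\circ$ satisfy Lemma 5(b) with $K=\sqrt2$, with the level-$i$ cells in $D$ as groups.

These groups are small enough on every chosen ball. On early levels they are single elements. On late levels, a group with several elements has diameter $O(H_i)$, and $H_i=\zeta/L\le R_b/(L\sqrt M)$. For large $M$ this diameter is at most $R_b/(10L)$.

**4. The coupling has low rank.** Let $F=\{D,D'\}$ be a face, and let $b$ be one of the chosen points. By (∗) and (I), either all $y\in Y_F$ vanish at the nodes in Lemma 5(a), or all $x\in\hat X_F$ do. The first case occurs if $D''=D'$, and the second otherwise. Since $\Pi u$ vanishes outside $D$, the same is true for the $y^\circ$ or the $x^\circ$.

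Apply Lemma 5 to the corresponding space $\{y^\circ:y\in Y_F\}$ or $\{x^\circ:x\in\hat X_F\}$. We have $h\lesssim R_b$ on $B(b,3R_b)$, so by (2) the integral term in (8) dominates the term 1. Since $\rho\simeq R_b$ there, the codimensions for all chosen balls add up to $O(m(D))$. Impose also $x^\circ=0$ on all near elements.

In total these are $O(\mu(D))$ linear conditions, each on $x$ alone or on $y$ alone. Under them,
$$\begin{aligned}|a_D(x^\circ,y^\circ)|&\le\sum_b\|x^\circ\|_{D\cap B(b,R_b)}\|y^\circ\|_{D\cap B(b,R_b)}\\&\le e^{-cL}\sum_b\|x^\circ\|_{D\cap B(b,2R_b)}\|y^\circ\|_{D\cap B(b,2R_b)}\le Ce^{-cL}\|x\|_D\|y\|_D.\end{aligned}$$
Choose $C_1$ so that $Ce^{-cL}\le\tau_k/4$. Add (10), and repeat the argument for $D'$. We obtain subspaces $X_*\subset\hat X_F$ and $Y_*\subset Y_F$, of codimension $O(\mu(D)+\mu(D'))$, such that
$$|a(x,y)|\le\tfrac12\tau_k\|x\|\,\|y\|_F\qquad(x\in X_*,\ y\in Y_*).$$

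**5. Counting eigenvalues.** Choose a minimizer $y(x)$ in the definition of $\Theta_F$ that depends linearly on $x$. The subspace $\{x\in X_*:y(x)\in Y_*\}$ has codimension $O(\mu(D)+\mu(D'))$ in $\hat X_F$. On it,
$$\|x+y(x)\|_F^2\ge\|x\|^2-\tau_k\|x\|\,\|y(x)\|_F+\|y(x)\|_F^2\ge(1-\tau_k^2/4)\|x\|^2.$$
The min-max principle and Lemma 3(ii) complete the proof. ∎

## 6. Proof of the cost bounds

### 6.1 Reduction to a sum of ranks

Let $n_D$ be the order of $A_D$ before Step 1, and $n'_D$ its order after Step 2. Then $n_D$ is at most the sum of $n'$ over the at most $2^d$ children of $D$.

By (I), a label containing an inactive cell carries $O(1)$ dimensions. So $n'_D\lesssim1$ for inactive $D$. For active $D$, (I) and Proposition 6 give
$$n'_D\lesssim1+\mu(D)+\sum_{D'\text{ active, touching }D}\mu(D').$$

The work is $O(n_D^\omega)$ per cell and $O((n_D+n_{D'})^\omega)$ per face. Storage and application of the factors obey the same bounds with exponent 2. By (3), the costs are therefore $O(N+\Sigma_q)$, where
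$$\Sigma_q=\sum_{k\le J}\ \sum_{D\text{ active at level }k}\mu(D)^q.$$
Here $q=\omega$ for the construction, and $q=2$ for storage and application.

Except in the case $d=q=3$, treated in Section 6.4, our choice of $\gamma$ ensures
$$q(d-2+2\gamma)+2d\gamma<d. \tag{11}$$

Put $s=H_k/h$ and $t=\rho/H_k\le1$, and let
$$g(s)=s^{d-1}\min(1,L/s)^{1-2\gamma}.$$
The integrand of $m(D)$ is at most
$$H_k^{-d}\,t^{-1}\min(s,L/t)^{d-1}\le H_k^{-d}\,t^{2\gamma-2}g(s).$$
The function $t^{2\gamma-2}$ has bounded mean over a grid cube, because $\rho$ is the distance to a set of codimension two. Hölder's inequality therefore gives
$$m(D)^q\lesssim H_k^{-d}\int_{\Omega\cap Q^*}t^{2\gamma-2}g(s)^q\,dx. \tag{12}$$

### 6.2 Early levels

On early levels $1/\tau_k\lesssim(G/\varepsilon)^2$, so $L\lesssim\ell$. Also $\mu=m$.

The cubes $Q^*$ of one level have bounded overlap, and $s\ge c$ on $Q^*$ when $D$ is active. For fixed $x$, the value $s_k(x)=H_k/h(x)$ does not depend on $\xi$, while $\mathbb E\,t(x)^{2\gamma-2}\lesssim1$. By (12), the expected contribution of the early levels to $\Sigma_q$ is
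$$\lesssim\int_\Omega h^{-d}\sum_{k:\,s_k\ge c}s_k^{\,q(d-1)-d}\min(1,\ell/s_k)^{q(1-2\gamma)}\,dx.$$

The $s_k$ form a geometric sequence. By (11), the terms with $s_k>\ell$ decay geometrically. So the sum is $O(\log\ell)$ if $d=q=2$, and $O(\ell^{q(d-1)-d})$ otherwise. Together with (2), these are the bounds in Theorem 1.

On a quasi-uniform mesh no averaging is needed. For every $\xi$, (12) gives $m(D)\lesssim g(2^k)$, and level $k$ has $O(N2^{-dk})$ cells. This leads to the same sum.

### 6.3 Late levels

On a late level, $k>G$ and $G<2\gamma\sqrt\varepsilon\,k$. Hence $1/\varepsilon\le k^2$ and $L\lesssim k$.

We have $s\lesssim2^k$, $g(s)\le Ls^{d-2+2\gamma}$ and $\zeta\lesssim L2^{\gamma k}h_{\min}$. With (12), this gives
$$\mu(D)\lesssim k^22^{k(d-2+2\gamma)}.$$
Since $Nh_{\max}^d\gtrsim1$, the number of level-$k$ cells is
$$\lesssim H_k^{-d}\lesssim N2^{d(G-k)}\le N2^{(2\gamma-1)dk}.$$
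By (11), the late levels contribute
$$\lesssim N\sum_kk^{2q}\,2^{k\,[\,q(d-2+2\gamma)+2d\gamma-d\,]}\lesssim N$$
to $\Sigma_q$, for every $\xi$.

### 6.4 Classical arithmetic in three dimensions

Let $d=q=3$ and $G=J$. This choice of $G$ is allowed, since $\sigma\ge2$ implies $J\ge2+\log_2(1/h_{\min})$. All levels are then early.

For $j=1,2,3$, let $\psi_j(x)^2$ be the supremum of the averages of $1_\Omega h^{-2}$ over the planar discs centred at $x$ and perpendicular to the $j$-th axis. The Hardy–Littlewood maximal theorem in $L^{3/2}(\mathbb R^2)$, applied plane by plane, gives
$$\int_{\mathbb R^3}\psi_j^3\lesssim\int_\Omega h^{-3}\lesssim N.$$

Let $x$ lie on a grid edge in direction $j$, and let $y$ range over the perpendicular plane. For any $r>0$, split the following integral at $|y|=r$ and use dyadic annuli inside:
$$\int\frac{1_\Omega(x+y)}{|y|}\min\Bigl(\frac1{h(x+y)},\frac L{|y|}\Bigr)^2dy\lesssim r\psi_j(x)^2+\frac{L^2}r.$$
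Optimizing $r$ gives the bound $O(L\psi_j(x))$.

For every point, $\rho$ is its perpendicular distance to an edge of its own grid cube. Summing over the $O(1)$ grid edges $e\subset Q^*$, with directions $j(e)$, we get
$$m(D)\lesssim L\sum_e\int_e\psi_{j(e)},\qquad m(D)^3\lesssim L^3H_k^2\sum_e\int_e\psi_{j(e)}^3.$$

The expected integral of $H_k^2\psi_j^3$ over all grid lines in direction $j$ equals $\int_{\mathbb R^3}\psi_j^3$. So each level contributes $O(N\ell^3)$ in expectation, and $\mathbb E\,\Sigma_3\lesssim NJ\ell^3$. On a quasi-uniform mesh, the bound $\psi_j\le1/h_{\min}$ gives the same estimate for every $\xi$.

This completes the proof of Theorem 1. ∎

## References

- [AFM21] N. Angleitner, M. Faustmann, J. M. Melenk, *Approximating inverse FEM matrices on non-uniform meshes with $\mathcal H$-matrices*, arXiv:2005.04999.
- [AFM22] N. Angleitner, M. Faustmann, J. M. Melenk, *Exponential meshes and $\mathcal H$-matrices*, arXiv:2203.09925.
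- [Ar] S. Arora, *Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems*, J. ACM 45 (1998).
- [BH] M. Bebendorf, W. Hackbusch, *Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients*, Numer. Math. 95 (2003).
- [BHV] E. Boman, B. Hendrickson, S. Vavasis, *Solving elliptic finite element systems in near-linear time with support preconditioners*, SIAM J. Numer. Anal. 46 (2008).
- [CCB+] L. Cambier, C. Chen, E. Boman, S. Rajamanickam, R. Tuminaro, E. Darve, *An algebraic sparsified nested dissection algorithm using low-rank approximations*, arXiv:1901.02971.
- [DDH] J. Demmel, I. Dumitriu, O. Holtz, *Fast linear algebra is stable*, Numer. Math. 108 (2007).
- [FMP] M. Faustmann, J. M. Melenk, D. Praetorius, *$\mathcal H$-matrix approximability of the inverses of FEM matrices*, Numer. Math. 131 (2015).
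- [Ge] A. George, *Nested dissection of a regular finite element mesh*, SIAM J. Numer. Anal. 10 (1973).
- [GG] M. Giaquinta, E. Giusti, *Quasi-minima*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
- [HKKR] A. Heinlein, A. Klawonn, J. Knepper, O. Rheinbach, *Adaptive GDSW coarse spaces for overlapping Schwarz methods in three dimensions*, SIAM J. Sci. Comput. 41 (2019).
- [HMP] M. Hauck, C. Ma, D. Peterseim, *Local approximation of $A$-harmonic functions and the super-localization conjecture*, arXiv:2610.25230.
- [HY] K. L. Ho, L. Ying, *Hierarchical interpolative factorization for elliptic operators: differential equations*, arXiv:1307.2895.
- [JS] A. Jambulapati, A. Sidford, *Ultrasparse ultrasparsifiers and faster Laplacian system solvers*, arXiv:2011.08806.
- [KCH+] B. Klockiewicz, L. Cambier, R. Humble, H. Tchelepi, E. Darve, *Second order accurate hierarchical approximate factorization of sparse SPD matrices*, arXiv:2007.00789.
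- [LW] P. Li, J. Wang, *Counting dimensions of $L$-harmonic functions*, Ann. of Math. 152 (2000).
- [Ma] C. Ma, *A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs*, Found. Comput. Math. 26 (2026).
- [So] A. Sobczyk, *Deterministic complexity analysis of Hermitian eigenproblems*, arXiv:2410.21550.
- [SSO] F. Schäfer, T. J. Sullivan, H. Owhadi, *Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity*, Multiscale Model. Simul. 19 (2021).
- [XCGL] J. Xia, S. Chandrasekaran, M. Gu, X. S. Li, *Superfast multifrontal method for large structured linear systems of equations*, SIAM J. Matrix Anal. Appl. 31 (2009).
- [XX] J. Xia, Z. Xin, *Effective and robust preconditioning of general SPD matrices via structured incomplete factorization*, SIAM J. Matrix Anal. Appl. 38 (2017).
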